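# Covering a tree with rooted subtrees: optimal parameter dependence and an efficient approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Marx proved that covering a weighted tree by $m$ rooted subtrees of weight at most $B$ is fixed-parameter tractable in $B$. We give an algorithm with running time $O(2^{B^B}n)$. We show that, for an absolute constant $c>0$, running time $2^{(cB)^B}n^{O(1)}$ is impossible unless FPT = W[1]. We also give a $(1+\varepsilon)$-approximation of the optimal makespan that runs in time $f(\varepsilon)\,n$ for arbitrary weights.

## 1. Introduction

Let $T$ be a tree with $n$ vertices, root $r$ and nonnegative integer edge weights $w$. A *rooted subtree* is a subtree containing $r$. A *cover* is a family of rooted subtrees whose union is $T$, and its *makespan* is the largest weight of a member. **Subtree Cover** asks whether there is a cover by at most $m$ subtrees with makespan at most $B$. This is the min–max multiple travelling salesman problem on a tree. On a star it is makespan scheduling on identical machines.

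### Previous results

**Exact algorithms.** The main theorem of Chen and Marx [4] solves the problem, for positive weights, in time $f(B)m^4$. They introduced tree-fold integer programs for this purpose, and their $f$ is a tower of exponentials whose height grows with $B$. Eisenbrand, Hunkenschröder and Klein [6] improved the time to $2^{2^{\mathrm{poly}(B)}}n^{O(1)}$. Later solvers for block-structured programs [5, 7] reduce the dependence on $n$ to $n^{1+o(1)}$.

**Lower bounds.** Double-exponential lower bounds for general tree-fold programs were proved in [10, 11]. They do not concern Subtree Cover. They also assume the Exponential Time Hypothesis, whose refutation was reported in October 2026 (see [13]).

**Approximation.** Xu, Xu and Xu [14] gave an FPTAS for constant $m$. Becker and Paul [1] gave a PTAS for general $m$, and showed that the PTAS claimed in the conference version of [4] is incorrect. In their running time the exponent of $n$ grows with $1/\varepsilon$.

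### New results

**Theorem 1.** Given $T$ and $B$, one can find a cover of makespan at most $B$ with the fewest subtrees, or report that none exists, in deterministic time $2^{O((B+2)!)}\,n$. In particular, the time is $O(2^{B^B}n)$.

With positive weights, a yes-instance has $n\le mB+1$. Theorem 1 therefore replaces the bound $f(B)m^4$ of [4] by $O(2^{B^B}m)$.

**Theorem 2.** Let $c=2^{-23}$. Unless FPT = W[1], the following hold even for unit edge weights.

1. Subtree Cover cannot be decided in time $2^{(cB)^B}n^{O(1)}$.
2. The minimum makespan has no $(1+\varepsilon)$-approximation scheme running in time $2^{(c/(2\varepsilon))^{1/\varepsilon}}n^{O(1)}$.

So, assuming FPT ≠ W[1], the optimal parameter dependence is $2^{(\Theta(B))^B}$, and it is attained together with linear dependence on $n$.

**Theorem 3.** Given $T$, $m$ and $0<\varepsilon\le 1/2$, one can find a cover by at most $m$ subtrees whose makespan is at most $1+\varepsilon$ times the optimum, in deterministic time $2^{2^{O(\varepsilon^{-3}\log(1/\varepsilon))}}\,n$.

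To our knowledge this is the first efficient PTAS for the problem. It is qualitatively stronger than both the PTAS of [1] and the fixed-parameter tractability in [4], which follows by taking $\varepsilon=1/(B+1)$. By Theorem 2, double-exponential dependence on $1/\varepsilon$ is necessary. We do not close the gap between $\varepsilon^{-1}$ and $\varepsilon^{-3}$ in the top exponent.

### Conventions and cited tools

Running times count arithmetic operations on a RAM. A cover is output by labelling each vertex with one subtree that contains it; a subtree is then the union of the root paths of the vertices with its label. We write $T_v$ for the subtree of descendants of $v$, and $d(v)$ for the weighted depth of $v$.

We use three published results.

* **Steinitz lemma** [9]. Vectors in $\mathbb R^k$ with $\ell_\infty$-norm at most $\Delta$ and sum zero can be ordered so that every prefix sum has $\ell_\infty$-norm at most $k\Delta$.
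* **Rounding theorem** [12]. Suppose jobs with sizes in $(0,p]$ are divided fractionally among machines. Then each job can be given wholly to a machine that held a positive part of it, so that no load grows by more than $p$.
* **Unary Bin Packing** is W[1]-hard when parameterized by the number of bins [2].

## 2. The exact algorithm

The program in [4] records the shape of each subtree and has exponentially many equations per vertex. Ours records only sizes and has at most $B$ equations per vertex. We solve it by inserting the leaves one at a time, each in time independent of $n$.

If some vertex has depth greater than $B$, there is no cover. Otherwise contract the zero-weight edges and subdivide the other edges into unit edges. This preserves the optimum and increases the size by a factor of at most $B$. The one-vertex case is trivial. So assume unit weights and $n\ge2$, and put $k(v)=B-d(v)$.

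### 2.1 A small integer program

A *pattern* at a non-leaf $v$ is a nonempty multiset $\pi$ of positive integers whose sum, written $|\pi|$, is at most $k(v)$. The only pattern at a leaf is the empty multiset. Each vertex has at most $2^B$ patterns.

Introduce a variable $y_{v,\pi}$ for each pattern $\pi$ at each vertex $v$. Define two vectors with coordinates $a=1,\dots,B+1$:

$$\mu(\pi)_a=\text{the multiplicity of $a$ in $\pi$},\qquad p_v(y)_a=\sum_{\pi:\,|\pi|=a-1}y_{v,\pi}.$$

For each non-leaf $v$, impose

$$\sum_\pi y_{v,\pi}\,\mu(\pi)=\sum_{u\text{ child of }v}p_u(y).\tag{$E_v$}$$

Only the first $k(v)$ coordinates of either side can be nonzero.

Let $X$ be a set of leaves. An *$X$-solution* is a nonnegative integer vector $y$ that satisfies every $(E_v)$, with $y_{\ell,\emptyset}=1$ for $\ell\in X$ and $y_{\ell,\emptyset}=0$ for all other leaves $\ell$. Its *cost* is $\sum_\pi y_{r,\pi}$, which is the sum of the coordinates of $p_r(y)$.

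**Lemma 4.** The minimum cost $\mathrm{opt}(X)$ of an $X$-solution equals the least number of rooted subtrees with at most $B$ edges that cover $X$. A solution can be converted into subtrees in time $2^{O(B)}n$.

*Proof.* Given such subtrees, assign each leaf of $X$ to one subtree containing it. Replace each subtree by the union of the root paths of its assigned leaves, and discard those with no assigned leaf.

If a remaining subtree $F$ contains $v$, record for each child $u\in F$ of $v$ the number $1+|E(F\cap T_u)|$. These numbers form a pattern at $v$. Let $y_{v,\pi}$ count the subtrees with pattern $\pi$ at $v$. Coordinate $a$ of either side of $(E_v)$ counts the pairs $(F,u)$ with recorded number $a$. So $y$ is an $X$-solution, and its cost is the number of remaining subtrees.

Conversely, let $y$ be an $X$-solution. Working bottom-up, we partition $X\cap T_v$ into nonempty sets, one for each unit of each $y_{v,\pi}$. We maintain that the paths from such a set to $v$ together use at most $|\pi|$ edges.

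This is immediate at a leaf. At a non-leaf, $(E_v)$ gives a bijection between the occurrences of $a$ in the patterns used at $v$ and the children's sets with pattern sum $a-1$. For each unit of $y_{v,\pi}$, take the union of the sets matched to its entries. At the root we obtain the required subtrees. There are at most $|X|$ sets at each depth, which gives the time bound. ∎

### 2.2 Short improving steps

Let $K_v$ be the set of integer vectors on the variables of $T_v$ that satisfy all equations in $T_v$ and vanish on the leaf variables. A sum of vectors is *conformal* if no coordinate is positive in one summand and negative in another. Define

$$G_0=1,\qquad G_k=G_{k-1}(3kG_{k-1})^k.$$

The next lemma applies the Steinitz argument of [6] to our program.

**Lemma 5.** Every $g\in K_v$ is a conformal sum of members of $K_v$ with $\ell_1$-norm at most $G_{k(v)}$.

*Proof.* At a leaf, $K_v=\{0\}$. Otherwise put $k=k(v)\ge1$. Decompose the restriction of $g$ to each child subtree by induction. Decompose the coordinates $g_{v,\pi}$ conformally into signed unit vectors. Call all these summands *atoms*.

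Each atom has $\ell_1$-norm at most $G_{k-1}$ and satisfies all equations strictly below $v$. Its *residual*, the left side of $(E_v)$ minus the right side, lies in $\mathbb Z^k$ and has $\ell_\infty$-norm at most $\max(k,G_{k-1})=G_{k-1}$.

The residuals sum to zero. Partition the atoms into minimal nonempty families with residual sum zero, and order each family by the Steinitz lemma. By minimality, its nonempty prefixes have distinct sums. Hence it has at most $(2kG_{k-1}+1)^k\le(3kG_{k-1})^k$ atoms. Their sum lies in $K_v$ and has norm at most $G_k$. ∎

Put $G=G_B$. The recurrence gives

$$\frac{\log G_k}{(k+1)!}=\frac{\log G_{k-1}}{k!}+\frac{k\log(3k)}{(k+1)!}.$$

The last terms form a convergent series, so $\log G=O((B+1)!)$.

Given the current solution $y$, a *move at $v$* is a vector $g\in K_v$ with $\|g\|_1\le G$ and $y+g\ge0$ on $T_v$.

**Algorithm.** Start with $X=\emptyset$ and $y=0$. For each leaf $\ell$ in turn:

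1. Add $\ell$ to $X$, and add its root path to $y$ as a new subtree. This increments one variable at each vertex of the path.
2. If there is a move at $r$ of negative cost, add one such move to $y$.

We claim that $y$ is optimal after every round. Since $\mathrm{opt}$ is monotone in $X$, the cost after step 1 exceeds the optimum by at most one. So any move of negative cost restores optimality.

If $y$ is not optimal after step 1, take an optimal $y^*$ and decompose $y^*-y\in K_r$ by Lemma 5. Some summand $g$ has negative cost. By conformality, each coordinate of $y+g$ lies between those of $y$ and $y^*$. Thus $g$ is a move, and the claim follows.

### 2.3 Finding a move in time independent of $n$

The *signature* of a move $g$ at $v$ is $(p_v(g),\|g\|_1)$. There are $G^{O(B)}$ possible signatures. At each vertex $v$ we maintain:

* the set $\mathrm{Sig}(v)$ of signatures of moves at $v$;
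* for each possible signature $s$, a doubly linked list of the children $u$ with $s\in\mathrm{Sig}(u)$.

These data depend only on the values of $y$ in $T_v$. A leaf has only the zero signature.

**Lemma 6.** Given the lists at $v$ and the sets of its children, $\mathrm{Sig}(v)$ can be computed in time $G^{O(B)}$.

*Proof.* Mark the first $G$ children in each list, or all of them if there are fewer. We first show that every signature in $\mathrm{Sig}(v)$ is realized by a move that vanishes on the subtrees of unmarked children.

A move $g$ is nonzero on at most $G$ child subtrees. Suppose one of them belongs to an unmarked child $u$. The restriction of $g$ to $T_u$ is a move at $u$; let $s$ be its signature. The list of $s$ contains $G$ marked children, and $g$ vanishes on the subtree of at least one of them, say $u'$. Replace the move at $u$ by a move at $u'$ with signature $s$. This preserves $(E_v)$, nonnegativity and the signature of $g$. Repeat until no unmarked child is used.

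Now run a dynamic program over the patterns at $v$ and the marked children. For a pattern $\pi$, choose an integer $g_{v,\pi}\in[-G,G]$ with $y_{v,\pi}+g_{v,\pi}\ge0$. For a child $u$, choose a member of $\mathrm{Sig}(u)$. The state consists of the norm used so far (at most $G$), the partial vector $p_v(g)$, and the partial residual of $(E_v)$. Accept the final states with residual zero.

A state has $O(B)$ entries of absolute value at most $BG\le G^2$. So the numbers of stages, states and choices are all $G^{O(B)}$. ∎

With each signature, store a witness from this dynamic program: the values $g_{v,\pi}$, and the at most $G$ children with nonzero signatures, together with those signatures.

To perform step 2, scan $\mathrm{Sig}(r)$ for a signature of negative cost and unfold its witnesses. This visits only the vertices where the move is nonzero and their ancestors, at most $(B+1)G$ vertices in all.

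After each step, apply Lemma 6 bottom-up at the vertices where $y$ changed and at their ancestors. Update each such vertex's entries in its parent's lists, using stored pointers. All other sets and witnesses remain valid.

A round therefore takes time $G^{O(B)}$, as does the initialization of one vertex. The total is $G^{O(B)}n=2^{O((B+2)!)}n$. Since $(B+2)!=o(B^B)$, Theorem 1 follows from Lemma 4. ∎

## 3. The matching lower bound

We reduce Unary Bin Packing to Subtree Cover with a very slowly growing $B$. This way of using FPT ≠ W[1] goes back at least to Cai and Juedes [3]. The idea of folding a long doubling chain into a shallow tree comes from the lower bounds for integer programs in [10, 11]. The main task here is to enforce such a chain using only a tree and a budget $B$.

Take an instance with positive integer items $a_1,\dots,a_p$ and $q$ bins of capacity $C$. After discarding trivial instances and adding unit items, assume that $\sum_i a_i=qC=:N\ge2$. Put

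$$L=\lceil\log_2N\rceil,\qquad U=2^L,\qquad M=4^8,\qquad A=16M=2^{20}.$$

Thus $N\le U<2N$ and $c=1/(8A)$.

### 3.1 The parameter and the base tree

Let $\Phi(B)=\prod_{j=A}^{B-3}\lfloor j/A\rfloor$. Choose the least $B\ge Aq+3$ with $\Phi(B)\ge L$. Factors with $j\ge2A$ are at least 2, so $B=O(q+L)$.

If $B>Aq+3$, minimality gives

$$L>\Phi(B-1)\ge\frac{(B-4)!}{(2A)^{B-4}}\ge\Big(\frac B{8A}\Big)^B=(cB)^B.$$

Here we used $(B-4)!\ge(B/e)^B/B^4\ge(B/4)^B$, which holds for $B\ge A$. Otherwise $B$ depends only on $q$. In both cases, for a computable function $h$,

$$2^{(cB)^B}\le h(q)+2N.\tag{1}$$

Consider the tree whose root has depth 2 and in which each node of depth $d\le B-A-1$ has $\lfloor(B-d-1)/A\rfloor$ children. It has $\Phi(B)$ leaves, all at depth $B-A$. Let the *gadget* $\Gamma$ be the union of the root paths of its first $L$ leaves. It has at most $LB$ nodes.

The *base tree* has a root $r$ with children $u_1,\dots,u_p$. Each $u_i$ has children $v_{i1},\dots,v_{iq}$, and each $v_{ij}$ is the root of a copy of $\Gamma$. All its edges have weight 1.

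### 3.2 Pools and rules

We place *pools* at the nodes of the base tree. Each pool $P$ has an integer *demand* $b(P)$.

| Node | Pools | Demands |
|---|---|---|
| $r$ | $D_1,\dots,D_q$ | $C$ each |
| $u_i$ | $S(u_i)$ and $Z(u_i)$ | $-1$ and $1-a_i$ |
| every gadget node $v$ | $I(v)$ and $O(v)$ | $0$ |
| gadget leaf $v$ | additionally $H(v)$ | $0$ |
| gadget node $v$ with $k\ge1$ children | additionally $X_0(v),\dots,X_k(v)$ | $0$ |

There are eight *types*: $D,S,Z,I,O,H$, and two types of $X$-pool, according to the parity of the node's depth. Number the types $\tau=0,\dots,7$. The *index* $\iota(P)$ is $j$ for $D_j$ and $X_j(v)$, and 0 for all other pools. The *label* of a pool is the pair (type, index). Pools at the same node have distinct labels. The *charge* $\chi(P)$ is 2 for type $H$ and 1 otherwise.

Each firing of a *rule* consumes the units on its left side and produces those on its right side. Each rule has a *home* node.

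* For each gadget leaf $v$ below $u_i$, with home $v$:
$$I(v)+Z(u_i)\to H(v),\qquad H(v)\to O(v)+O(v).$$
* For each gadget node $v$ with children $z_1,\dots,z_k$, $k\ge1$, with home $v$:
$$I(v)\to X_0(v),\qquad X_k(v)\to O(v),$$
and for each $j=1,\dots,k$, with home $z_j$:
$$X_{j-1}(v)\to I(z_j),\qquad O(z_j)\to X_j(v).$$
* For each $v=v_{ij}$, with home $v$:
$$S(u_i)\to I(v),\qquad O(v)\to D_j,\qquad O(v)\to Z(u_i).$$

A *run* assigns to each rule a number of firings in $\{0,\dots,U\}$ such that, at every pool $P$, production minus consumption equals $b(P)$.

**Lemma 7.** A run exists if and only if the items can be packed.

*Proof.* Every gadget pool other than the pools $O(v_{ij})$ is consumed by exactly one rule. So the input to a gadget determines the firings inside it.

Suppose a gadget node $v$ has $\ell$ leaves in its subtree, and $x$ units enter $I(v)$. Then $2^\ell x$ units enter $O(v)$, and $(2^\ell-1)x$ units of $Z(u_i)$ are consumed in that subtree. This is immediate at a leaf. It follows by induction at other nodes, because their children are connected in series.

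In a run, for each $i$, exactly one $v_{ij}$ receives the single unit of $S(u_i)$. Its gadget consumes $U-1$ units of $Z(u_i)$ and outputs $U$ units. The other gadgets below $u_i$ consume and output nothing. The demand of $Z(u_i)$ forces exactly $U-a_i$ units to return to it, so exactly $a_i$ units go to $D_j$. Put item $i$ in bin $j$. The demands of the pools $D_j$ say that every bin has load $C$.

Conversely, a packing defines these same firings. They meet all demands, and no rule fires more than $U$ times. ∎

Call an occurrence of a pool in a rule a *slot*. It is an *input* slot if it is on the left and an *output* slot otherwise. The construction has three properties.

* **(P1)** In terms of charges, every rule has the form $1\to1$, $1+1\to2$ or $2\to1+1$. Also $\sum_P\chi(P)b(P)=qC-\sum_i a_i=0$.
* **(P2)** In each rule, at most one slot belongs to a $D$-pool or an $X$-pool.
* **(P3)** The pool of a slot is the deepest pool with its label on the path from $r$ to the rule's home.

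The two parity types ensure (P3) when a rule uses an $X$-pool at the parent of its home.

### 3.3 The Subtree Cover instance

Make $U$ copies of every rule and call them *switches*. Let $m$ be the number of switches. A switch has two *states*, each of which puts a bit in every slot:

* *off*: inputs have bit 1 and outputs have bit 0;
* *on*: inputs have bit 0 and outputs have bit 1.

**Token leaves.** Let $n^-(P)$ and $n^+(P)$ count the input and output slots of $P$ over all switches. At the node of $P$, attach $n^-(P)+n^+(P)$ leaves, called the *tokens* of $P$. Give bit 1 to $n^-(P)+b(P)$ of them and bit 0 to the rest.

This is possible because $-n^-(P)\le b(P)\le n^+(P)$. Indeed, $|b(P)|\le U$, each pool with negative demand is an input of some rule, and each pool with positive demand is an output of some rule.

The edge to a token of $P$ with bit $\beta$ has weight

$$s(P,\beta)=4^{\tau(P)}+M\big(5\iota(P)+\chi(P)\beta\big).$$

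Suppose each switch is given a state, and regard each switch that is on as one firing. The number of slots of $P$ with bit 1 is then $n^-(P)$ plus production minus consumption. Hence:

> **(∗)** The switches that are on form a run if and only if every pool has equally many slots with bit 1 and tokens with bit 1.

**Switch leaves.** The *capacity* $\kappa(\sigma)$ of a switch $\sigma$ is the sum of $s(P,\beta)$ over its slots. By (P1), it is the same in both states. Comparing the tokens with the state in which all switches are off gives

$$\text{total token weight}-\sum_\sigma\kappa(\sigma)=M\sum_P\chi(P)b(P)=0.\tag{2}$$

If $\sigma$ has home $v$, we claim that

$$2\kappa(\sigma)<B-d(v).\tag{3}$$

Let $\iota$ be the largest index among its slots. By (P1) and (P2), $\kappa(\sigma)<M(5\iota+3)$.

* If $\iota=0$, then $2\kappa(\sigma)<A\le B-d(v)$.
* If $\iota\ge1$ comes from $D_\iota$, then $2\kappa(\sigma)<A\iota\le Aq\le B-2=B-d(v)$.
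* If $\iota\ge1$ comes from $X_\iota(u)$, then $2\kappa(\sigma)<A\iota\le B-d(u)-1\le B-d(v)$.

This proves (3). For each switch $\sigma$, attach at its home $v$ a *switch leaf* by an edge of weight $B-d(v)-\kappa(\sigma)>0$. Its root path has weight $B-\kappa(\sigma)$. This completes the tree $T$.

**Lemma 8.** $T$ has a cover by at most $m$ subtrees with makespan at most $B$ if and only if a run exists.

*Proof.* Given a run, turn on the corresponding number of copies of each rule. By (∗), the tokens can be matched bijectively to the slots, preserving pools and bits. For each switch, take the root path of its leaf together with the edges of its tokens. By (P3) this is a rooted subtree, and its weight is $B$. These subtrees contain every leaf, so they cover $T$.

Conversely, suppose that a cover exists.

*Step 1: each subtree contains exactly one switch leaf.* Let $z$ be the lowest common ancestor of the leaves of two switches $\sigma\ne\sigma'$. The union of their root paths has weight

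$$2B-\kappa(\sigma)-\kappa(\sigma')-d(z),$$

which exceeds $B$ by (3). There are $m$ switch leaves, so the subtrees correspond bijectively to the switches. Call them $F_\sigma$.

*Step 2: no weight is wasted.* Outside the root path of its switch leaf, $F_\sigma$ has weight at most $\kappa(\sigma)$. All token edges must be covered, and all edge weights are positive. By (2), each token therefore lies in exactly one subtree. Moreover, $F_\sigma$ consists only of that root path and token edges of total weight exactly $\kappa(\sigma)$. In particular, its tokens are attached to the path from $r$ to the home of $\sigma$.

*Step 3: the types match.* A multiset of at most three types is determined by $\sum4^\tau$ modulo $M$, by uniqueness of base-4 expansions. So if $F_\sigma$ has at most three tokens, their multiset of types equals that of the slots of $\sigma$. Since $\sigma$ has at most three slots, $F_\sigma$ cannot have fewer tokens than $\sigma$ has slots.

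The total numbers of tokens and slots are equal. Hence the numbers agree for every $\sigma$, and so do the multisets of types.

*Step 4: the labels match and the bits form a state.* Subtract the terms $4^\tau$ and divide by $M$. The quantity $5\sum\iota+\sum\chi\beta$ is then the same for the tokens of $F_\sigma$ and for the off state of $\sigma$. In both cases $0\le\sum\chi\beta\le4$, so the two sums agree separately.

By (P2), the tokens can thus be matched bijectively to the slots of $\sigma$, preserving labels. Fix such a matching. By (P1), the bits satisfy either $\beta_1+\beta_2=1$ or $\beta_1+\beta_2+2\beta_3=2$. Each equation has exactly two binary solutions, namely the on and off states.

*Step 5: the pools match.* Suppose a token of $P$ is matched to a slot of $Q$. The pools have the same label. By Step 2 and (P3), the depth of $P$ is at most that of $Q$, with equality only if $P=Q$.

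Every pool has equally many tokens and slots. So the sum of the depths of $P$ over all matched pairs equals the sum of the depths of $Q$. Equality therefore holds in every pair, and each token fills a slot of its own pool.

By (∗), the switches that are on form a run. ∎

**Proof of Theorem 2.** We have $p,q\le N$. The base tree has $O(pqLB)$ nodes, and each node is home to $O(U)$ switches. Every edge of $T$ has weight at most $B$. Subdividing edges therefore gives an equivalent unit-weight instance, constructed in time $N^{O(1)}$.

By Lemmas 7 and 8 and inequality (1), an algorithm as in part 1 would solve Unary Bin Packing in time $(h(q)+2N)N^{O(1)}$. This implies FPT = W[1].

For part 2, take $\varepsilon=1/(B+1)$. Makespans are integers and $(1+\varepsilon)B<B+1$, so a $(1+\varepsilon)$-approximation decides whether the optimum is at most $B$. Finally,

$$\Big(\frac{c(B+1)}2\Big)^{B+1}\le(cB)^B\cdot\frac{e\,c\,(B+1)}{2^{B+1}}\le(cB)^B,$$

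so part 1 applies. ∎

## 4. The approximation scheme

We reduce the approximation problem to Theorem 1 with $B=O(\varepsilon^{-3})$. Condensing small branches and reassigning them to single subtrees is an idea of Becker and Paul [1]. We combine it with a shift along paths, in the spirit of linear grouping for bin packing [8]. The result is a tree in which every leaf edge has weight at least $\varepsilon^2$ times the target makespan. Such a tree can be rounded directly.

Assume that $1/\varepsilon\ge2$ is an integer, and put $\gamma=\varepsilon^2$ and $\eta=\varepsilon^3$. We first treat one guessed makespan, scaled to 1. Assume that all depths are at most 1, since otherwise the guess is too small. Assume also that $w(T)\ge\varepsilon$, since otherwise one subtree suffices.

### 4.1 Packets

Subdivide edges and insert zero-weight edges so that every edge has weight at most $\gamma$ and every vertex has at most two children. This preserves the optimum and gives $O(n/\gamma)$ vertices.

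The *skeleton* $S$ is the rooted subtree on the vertices $v$ with $w(T_v)\ge\varepsilon$. A *tip* is a vertex of $S$ with no child in $S$. The edges outside $S$ are partitioned into two kinds of pieces.

* The *core* of a tip $t$ is $T_t$. Its weight is at least $\varepsilon$ and less than $2(\varepsilon+\gamma)\le4\varepsilon$.
* A *twig* is an edge from a non-tip $v\in S$ to a child $u\notin S$, together with $T_u$. It is *attached* at $v$, and its weight is less than $2\varepsilon$. It is *light* if its weight is less than $\gamma$, and *heavy* otherwise.

Let each non-tip of $S$ choose one child in $S$. This partitions the vertices of $S$ into downward paths $P_t$, one ending at each tip $t$.

Scan the light twigs attached to $P_t$ from top to bottom, closing a *group* as soon as its weight reaches $\gamma$. Each group has weight in $[\gamma,2\gamma)$. A *remainder* of weight less than $\gamma$ may be left at the bottom.

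Define *packets*, each with an *anchor* in $S$:

* each heavy twig, anchored where it is attached;
* each group, anchored at its lowest attachment vertex;
* each core $T_t$ together with the remainder of $P_t$, anchored at $t$.

Every packet has weight in $[\gamma,5\varepsilon]$. Its union with the root path of its anchor is a rooted subtree.

For a set $\mathcal Q$ of packets, let $S(\mathcal Q)$ be the union of the root paths of their anchors, and put

$$\mathrm{cost}(\mathcal Q)=w(S(\mathcal Q))+\sum_{Q\in\mathcal Q}w(Q).$$

This is the weight of a rooted subtree containing these packets and their anchors. Every tip is an anchor, so any partition of the packets yields a cover of $T$.

**Lemma 9.** If $T$ has a cover $F_1,\dots,F_m$ of makespan at most 1, then the packets can be partitioned into $m$ possibly empty sets, each of cost at most $1+7\varepsilon$.

*Proof.* For each edge outside $S$, choose one $F_i$ containing it as its *owner*. We will divide the weight of each packet fractionally among subtrees that contain its anchor. Each $F_i$ will receive at most the weight it owns plus $2\varepsilon$.

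The edges of cores and heavy twigs stay with their owners, which contain the corresponding anchors. Let $f_{it}$ be the fraction of the weight of the core $T_t$ owned by $F_i$. Since each core has weight at least $\varepsilon$,

$$\sum_i f_{it}=1,\qquad\sum_t f_{it}\le1/\varepsilon.$$

If $f_{it}>0$, then $F_i$ contains all of $P_t$.

Fix $t$. Lay the edges of the light twigs of $P_t$ end to end on an interval starting at 0, each with length equal to its weight. Do this twig by twig, in the reverse of the scanning order. Distribute the interval as follows.

* Its part in $[0,2\gamma)$, which includes the remainder, is divided among the $F_i$ in the proportions $f_{it}$.
* Each point $x\ge2\gamma$ goes to the owner of the point $x-2\gamma$.

In the first case, every recipient contains $P_t$ and hence the required anchor. In the second case, $x$ belongs to a group occupying an interval $[a,b)$ with $b-a<2\gamma$. Then $x-2\gamma<a$, so $x-2\gamma$ belongs to a twig attached to $P_t$ at or below the anchor of that group. Its owner therefore contains the anchor.

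The second case gives each $F_i$ no more than the light-twig weight it owns. Summed over all paths, the first case gives it at most $2\gamma\sum_t f_{it}\le2\varepsilon$. This is the fractional division we wanted.

Apply the rounding theorem with packets as jobs. Each $F_i$ receives a set $\mathcal Q_i$ of whole packets whose anchors it contains. Their total weight is at most the weight that $F_i$ owns plus $2\varepsilon+5\varepsilon$. Since $S(\mathcal Q_i)\subseteq F_i\cap S$, we get $\mathrm{cost}(\mathcal Q_i)\le w(F_i)+7\varepsilon$. ∎

Lemma 9 is used only in the analysis, so this assignment need not be computed.

### 4.2 Rounding the tree

Build a tree $T'$ with nonnegative integer weights. Start from $S$, and give the edge from a vertex $u$ to its child $v$ the weight

$$\lfloor d(v)/\eta\rfloor-\lfloor d(u)/\eta\rfloor.$$

For each packet $Q$, attach a leaf at its anchor by an edge of weight $\lceil w(Q)/\eta\rceil+1$. The construction takes time $O(n/\gamma)$, and the leaves of $T'$ are exactly the packet leaves.

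Let $\mathrm{cost}'(\mathcal Q)$ be the weight of the smallest rooted subtree of $T'$ containing the leaves of $\mathcal Q$.

**Lemma 10.** $\mathrm{cost}(\mathcal Q)\le\eta\,\mathrm{cost}'(\mathcal Q)\le(1+3\varepsilon)\,\mathrm{cost}(\mathcal Q)$.

*Proof.* The tree $S(\mathcal Q)$ is an edge-disjoint union of at most $|\mathcal Q|$ downward paths. The new weights telescope along each path. So $\eta$ times the new weight of a path differs from its old weight by at most $\eta$.

For each packet $Q$, $\eta$ times the weight of its leaf edge lies in $[w(Q)+\eta,\;w(Q)+2\eta]$. Hence

$$0\le\eta\,\mathrm{cost}'(\mathcal Q)-\mathrm{cost}(\mathcal Q)\le3\eta|\mathcal Q|.$$

Every packet has weight at least $\gamma$, so $\eta|\mathcal Q|\le\varepsilon\,\mathrm{cost}(\mathcal Q)$. ∎

**Proof of Theorem 3.** Put $\rho=(1+3\varepsilon)(1+7\varepsilon)$. Apply Theorem 1 to $T'$ with $B=\lfloor\rho/\eta\rfloor=O(\varepsilon^{-3})$. Call the guess *successful* if this gives a cover by at most $m$ subtrees.

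If the optimum of $T$ is at most 1, the guess is successful by Lemmas 9 and 10. Conversely, a successful guess gives a partition of the packets into at most $m$ sets. By Lemma 10, this yields a cover of $T$ with makespan at most $\rho$.

It remains to choose the guesses. In the original scale, let $\mathrm{OPT}$ be the optimal makespan and put

$$\lambda=\max\{\max_v d(v),\;w(T)/m\}.$$

The case $\lambda=0$ is trivial. Clearly $\mathrm{OPT}\ge\lambda$. Cutting a depth-first tour of length $2w(T)$ into $m$ equal pieces, and joining the vertices of each piece to the root, shows that $\mathrm{OPT}\le3\lambda$.

Try the guesses $(1+j\varepsilon)\lambda$ for $j=0,\dots,2/\varepsilon$, and return the cover from the smallest successful one. That guess is at most $(1+\varepsilon)\mathrm{OPT}$. The returned makespan is therefore at most $\rho(1+\varepsilon)\mathrm{OPT}=(1+O(\varepsilon))\mathrm{OPT}$. The running time is

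$$O\big(\varepsilon^{-1}\cdot2^{B^B}\cdot n/\gamma\big)=2^{2^{O(\varepsilon^{-3}\log(1/\varepsilon))}}\,n.$$

Dividing $\varepsilon$ by a suitable constant completes the proof. ∎
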